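# Equilibration of a particle coupled to Klein–Gordon and wave fields, without mixing rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudnikova proved that the law of a harmonic particle coupled to Klein–Gordon or wave fields converges to a Gaussian measure if the initial field mixes at a sufficiently fast polynomial rate. We show that no rate is needed. For stationary ergodic data we need no mixing coefficient at all: second moments and the absence of a zero-entropy component suffice, together with an infrared condition for massless fields. Convergence holds in the local energy space itself. We also find the exact condition on the coupling for convergence, describe the asymptotics in the presence of bound states, and treat weakly anharmonic particles.

## 1. Setting and results

### 1.1 The model

Let $m_1,\dots,m_d\ge0$, $\omega_0>0$, $\rho_n\in C_c^\infty(\mathbb R^3;\mathbb R)$ and $\omega_n(k)=(|k|^2+m_n^2)^{1/2}$. We study
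$$
\ddot u_n=(\Delta-m_n^2)u_n-q\cdot\nabla\rho_n,\qquad 
\ddot q=-\omega_0^2q-\sum_n\int u_n\nabla\rho_n\,dx. \tag{1}
$$
With $X=(u,q)$, this reads $\ddot X=-LX$, where $L$ is self-adjoint in $L^2(\mathbb R^3;\mathbb R^d)\oplus\mathbb R^3$.

Put $\pi=\dot u$, $p=\dot q$, $\xi=(u,\pi)$ and $Y=(\xi,q,p)$. The phase space is $\mathcal E=H^1_{\rm loc}\times L^2_{\rm loc}\times\mathbb R^6$. Its seminorms $\|Y\|_R$ are the norms of the Hilbert spaces $\mathcal E_R=H^1(B_R)\times L^2(B_R)\times\mathbb R^6$. Let $W(t)$ be the free evolution of $\xi$, and let $W'(t)$ be its transpose.

Throughout we assume the stability condition
$$
\omega_0^2I-K_0>0,\qquad K_0=\sum_n(2\pi)^{-3}\int\frac{kk^{T}|\hat\rho_n(k)|^2}{\omega_n(k)^2}\,dk. \tag{A}
$$
Completing the square shows that $L\ge0$.

The datum $Y_0=(\xi^0,q^0,p^0)$ is random, with $E\xi^0=0$ and $E\|Y_0\|_R^2<\infty$ for all $R$. The law of $Y(t)$ is $\mu_t$. For open $O\subset\mathbb R^3$, let $\mathcal F(O)$ be the σ-algebra generated by $\xi^0|_O$. The Rosenblatt and Ibragimov coefficients are
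$$
\alpha(r)=\sup|P(A\cap B)-P(A)P(B)|,\qquad \varphi(r)=\sup|P(B\mid A)-P(B)|.
$$
Here the suprema run over $i\le3$, $s\in\mathbb R$, $A\in\mathcal F(x_i<s)$ and $B\in\mathcal F(x_i>s+r)$. These coefficients are no larger than those of [1, 2], which use all pairs of convex sets.

### 1.2 Previous results

Building on the free-field theorems [3, 4], Dudnikova [1, Theorem 2.11] obtained weak convergence of $\mu_t$ to a Gaussian measure in $H^{1-\varepsilon}_{\rm loc}\times H^{-\varepsilon}_{\rm loc}\times\mathbb R^6$, for $\varepsilon>0$. The hypotheses are:

* a strengthening of (A), evenness of $\rho$, and $\hat\rho_n(k)\ne0$ for $k\ne0$;
* a translation-invariant covariance and $\int_0^\infty r^2\varphi(r)^{1/2}dr<\infty$.

Alternatively, one may assume $2+\delta$ moments and replace $\varphi^{1/2}$ by $\alpha^{\min(\delta/(2+\delta),1/2)}$.

The strongest later result I know for this model is [2]. It lowers the weight $r^2$ to $r$ for wave fields, and allows variable coefficients and some non-translation-invariant data. It keeps the rate assumption, the loss of $\varepsilon$ derivatives, and the exclusion of bound states.

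Central limit theorems without rates are known for Fourier transforms of stationary fields at *almost every frequency*, by Peligrad–Wu [5], Cohen–Conze [6] and Björklund [7]. We borrow their martingale decompositions. Their statements do not apply to the dispersing test functions that occur here.

### 1.3 Hypotheses

If the law of $\xi^0$ is invariant under $\mathbb Z^3$, let $\Pi$ be its Pinsker σ-algebra, that is, the largest factor of zero entropy. We assume **one** of the following.

* **(H1)** The law of $\xi^0$ is $\mathbb Z^3$-invariant and ergodic, and $E(\xi^0\mid\Pi)=0$.
* **(H2)** The law of $\xi^0$ is $\mathbb Z^3$-invariant, and $\alpha(r)\to0$.
* **(H3)** The covariance of $\xi^0$ is translation invariant, $\varphi(r)\to0$, and the variables $\int_{z+[0,1]^3}|\xi^0|^2dx$, $z\in\mathbb Z^3$, are uniformly integrable.

Condition (H1) holds whenever $\Pi$ is trivial. This covers every centred factor of an i.i.d. field, and every centred factor of a finite-valued stationary field with trivial tail [8].

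In each case Bochner's theorem gives a nonnegative matrix measure $\sigma$ such that
$$
\int_{[0,1]^3}E\langle\xi^0,\psi(\cdot-y)\rangle^2dy=\int\hat\psi^*\,d\sigma\,\hat\psi
$$
for real Schwartz $\psi$. We call the data **admissible** if, in addition, the measure
$$
d\tau=\sum_n\Big[(1+|k|^2)\,d\sigma_{u_nu_n}+(1+\omega_n^{-2})\,d\sigma_{\pi_n\pi_n}\Big]
$$
is finite. This only asks that $\int_{|k|<1}|k|^{-2}d\sigma_{\pi_n\pi_n}<\infty$ when $m_n=0$, which is needed for the form (3) below to be finite. Under (H3) it is automatic, by Proposition 4.

We have
$$
\widehat{W'(t)\psi}=\sum_{m,\pm}e^{\pm it\sqrt{|k|^2+m^2}}\,P_{m,\pm}\hat\psi, \tag{2}
$$
where $m$ runs over the distinct masses. The matrix $P_{m,\pm}$ acts on the $n$-th pair of components by
$\frac12\begin{pmatrix}1&\pm i\omega_n\\ \mp i/\omega_n&1\end{pmatrix}$
if $m_n=m$, and by zero otherwise. Define
$$
Q(\psi)=\sum_{m,\pm}\int(P_{m,\pm}\hat\psi)^*\,d\sigma\,(P_{m,\pm}\hat\psi),\qquad\text{so that}\quad Q(\psi)\le C\int|\hat\psi|^2d\tau. \tag{3}
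$$

### 1.4 Results

Suppose that no $m_n^2$ is an eigenvalue of $L$. By Lemma 6, this excludes at most $3d$ values of $\omega_0$ for given $\rho$ and masses. By the same lemma, the eigenvectors then span a finite-dimensional space, with an orthonormal basis $e_l$ having Schwartz field components and eigenvalues $\nu_l^2>0$. Let $Y_b(t)$ be the solution with
$$
X_b(t)=\sum_l\Big(\langle X(0),e_l\rangle\cos\nu_lt+\langle\dot X(0),e_l\rangle\frac{\sin\nu_lt}{\nu_l}\Big)e_l,
$$
and put $Y_c=Y-Y_b$. If $L$ has no eigenvalues, then $Y_c=Y$.

**Theorem 1.** *Let the data be admissible, and suppose that no $m_n^2$ is an eigenvalue of $L$. There is an invariant centred Gaussian measure $\mu_\infty$ on $\mathcal E$, with covariance (13), for which the following hold.*

**(a)** *$E\Phi(Y_c(t))\to\int\Phi\,d\mu_\infty$ as $t\to\infty$, for every continuous $\Phi:\mathcal E\to\mathbb R$ satisfying $|\Phi(Y)|\le C(1+\|Y\|_R^2)$ for some $C,R$.*

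**(b)** *If $Y_\infty$ has law $\mu_\infty$ and is independent of $Y_0$, then for bounded continuous $\Phi$,*
$$E\Phi(Y(t))-E\Phi(Y_b(t)+Y_\infty)\to0.$$

**(c)** *The law of $(Y_c(t),Y_c(t'))$ tends to $\mu_\infty\otimes\mu_\infty$ as $t\to\infty$ and $t'-t\to\infty$. For bounded continuous $\Phi$, the average $T^{-1}\int_0^T\Phi(Y_c(t))dt$ tends to $\int\Phi\,d\mu_\infty$ in $L^2(P)$.*

*Moreover, assuming only* (A):

**(d)** *$\mu_t$ converges weakly for all admissible data if and only if $L$ has no eigenvalues.*

Let $N(t)a$ be the position of the particle for the data $\xi^0=0$, $q^0=0$, $p^0=a$. If $L$ has no eigenvalues, then $N\in L^1(0,\infty)$ by Lemma 6.

**Theorem 2.** *Suppose that $L$ has no eigenvalues and that the data are admissible. Add a force $-\nabla V(q)$ to the particle equation, where $\operatorname{Lip}(\nabla V)\,\|N\|_{L^1}<1$. Then the law of the solution converges weakly in $\mathcal E$ to an invariant measure, which depends on the data only through $Q$.*

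**Comparison with [1].** The coupling hypotheses of [1] imply (A) and, by [1, Lemmas 4.3 and 7.5] and Lemma 6 below, the absence of eigenvalues. So case (H3) contains the main theorem of [1], with the rate condition deleted and with $\varepsilon=0$. The one proviso is uniform integrability. It is automatic for invariant laws and is not stated in [1], but Example 2 shows that it is needed there too.

Case (H2) deletes both the rate and the extra moments from the Rosenblatt version, for invariant laws. Case (H1) allows long-range dependence. We do not treat the variable coefficients or inhomogeneous covariances of [2], or Rosenblatt mixing for non-invariant laws.

The main idea is simple. By (2), the test function $W'(t)\psi$ spreads out in space while its Fourier transform stays bounded. Asymptotic normality is therefore preserved under $L^2(P)$ approximation of the underlying observable, and such approximation requires no rate.

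## 2. A central limit theorem on the lattice

Call a sequence of centred random variables $S_j$, bounded in $L^2$, *asymptotically normal* if
$$Ee^{iS_j}-e^{-ES_j^2/2}\to0.$$
This property is preserved under $L^2$ approximation that is uniform in $j$.

We use two published results.

**McLeish's theorem** [9, Theorem 2.3]. Let $S_j=\sum_s\Delta_{j,s}$ be sums of martingale differences, bounded in $L^2$, and put $\Sigma_j=\sum_s\Delta_{j,s}^2$. Then $S_j$ is asymptotically normal if
$$
E\sup_s\Delta_{j,s}^2\to0,\qquad E|\Sigma_j-E\Sigma_j|\to0. \tag{4}
$$
This form follows from the usual one by truncating to finite sums and passing to subsequences along which the variance converges.

**Kamiński's theorem** ([10]; see also [11, 7]). An ergodic $\mathbb Z^3$-action on a standard probability space has a perfect σ-algebra. Its translates $\mathcal A_z$ increase in lexicographic order, generate the full σ-algebra, intersect in $\Pi$, and are continuous at the gaps of the order. Hence, with $U^z$ the Koopman operators,
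$$
L^2\ominus L^2(\Pi)=\bigoplus_{z\in\mathbb Z^3}U^zH,\qquad H=L^2(\mathcal A_0)\ominus L^2(\mathcal A_{(0,0,-1)}). \tag{5}
$$

In this section we assume (H1) or (H2) and work on the canonical space of $\xi^0$. Thus $U^z\langle\xi^0,\psi\rangle=\langle\xi^0,\psi(\cdot-z)\rangle$. Let $\mathcal K$ be $L^2\ominus L^2(\Pi)$ under (H1), and the space of centred $L^2$ variables under (H2). It contains every $\langle\xi^0,\psi\rangle$.

Let $I$ be a finite set. Call a sequence $a_j\in\ell^1(\mathbb Z^3;\mathbb R^I)$ *dispersed* if

* **(d1)** $\sup_j\|\hat a_j\|_{L^\infty(\mathbb T^3)}<\infty$;
* **(d2)** $\sup_sw_{j,s}\to0$, where $w_{j,s}=\sum_{z_3=s}|a_j(z)|^2$;
* **(d3)** $\sum_za_j(z)\otimes a_j(z+h)\,e^{i\theta\cdot z}\to0$ for all $h\in\mathbb Z^3$ and $\theta\notin2\pi\mathbb Z^3$.

By (d1), $\sum_sw_{j,s}$ is bounded. A sequence remains dispersed when finitely many of its translates are adjoined as new components.

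**Proposition 3.** *Every element of $\mathcal K$ has an absolutely continuous spectral measure on $\mathbb T^3$. If $(a_j)$ is dispersed and $f\in\mathcal K^I$, then $S_j(f)=\sum_za_j(z)\cdot U^zf$ is asymptotically normal.*

*Proof.* The spectral theorem and (d1) give
$$
\|S_j(f)\|_2\le C\|f\|_2. \tag{6}
$$
The absolutely continuous subspace is closed. So each of the two assertions needs to be proved only for a dense set of $f$.

**Case (H1).** Elements of $H$ have orthogonal translates, so (5) gives the first assertion.

Bounded functions are dense in $H$. By (5), we may take $f$ to be a finite sum of translates of bounded elements of $H^I$. Moving the translations onto the weights and enlarging $I$, we may assume that $f\in H^I$ is bounded.

The variables $\Delta_{j,z}=a_j(z)\cdot U^zf$ are then martingale differences in lexicographic order. They tend to zero uniformly, by (d2). The variable $\Sigma_j-E\Sigma_j$ is a finite sum of terms $\sum_zb_j(z)U^zg$, where $b_j=a_{j,l}a_{j,l'}$ and $g=f_lf_{l'}-Ef_lf_{l'}$. If $\varsigma_g$ is the spectral measure of $g$, then
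$$
\Big\|\sum_zb_j(z)U^zg\Big\|_2^2=\int_{\mathbb T^3}|\hat b_j|^2d\varsigma_g .
$$
The functions $\hat b_j$ are uniformly bounded, and by (d3) they tend to zero at every nonzero point. Ergodicity gives $\varsigma_g(\{0\})=0$. Dominated convergence proves (4).

**Case (H2).** Each tail $\bigcap_s\mathcal F(x_i<s)$ is independent of every $\mathcal F(x_i>s')$, and hence is trivial. Put $\mathcal F_s=\mathcal F(x_3<s)$. As before, we may assume that the components of $f$ lie in $L^2(\mathcal F_0)\ominus L^2(\mathcal F_{-1})$. Then
$$
\Delta_{j,s}(f)=\sum_{z_3=s}a_j(z)\cdot U^zf
$$
are martingale differences in $s$.

We prove (4) for these plane sums for *all* $f\in\mathcal K^I$. Apply (6) to the weights $e^{i\theta z_3}a_j(z)$ and average over $\theta$. This gives
$$\sum_s\|\Delta_{j,s}(f)\|_2^2\le C\|f\|_2^2.$$
Thus (4) is a closed condition on $f$, and it suffices to check it on a dense set, which we now construct.

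Let $g$ be bounded, centred and $\mathcal F(|x_3|<R)$-measurable. For $i=1,2$ and an integer $r\ge1$, put
$$
J_i=E\big(\cdot\mid\mathcal F(x_i<r,\,|x_3|<R)\big)-E\big(\cdot\mid\mathcal F(x_i<-r,\,|x_3|<R)\big).
$$
Since the tails are trivial, $J_2J_1g\to g$ in $L^2$ as $r\to\infty$. So the functions $f=J_2J_1g$ are dense in $\mathcal K$. They are $\mathcal F(|x_3|<R)$-measurable, and we claim that
$$
\Big\|\sum_{z_3=0}c(z)U^zf\Big\|_8\le C_f\|c\|_{\ell^2}. \tag{7}
$$

Burkholder's and Minkowski's inequalities give $\|\sum\Delta_l\|_8^2\le C\sum\|\Delta_l\|_8^2$ for martingale differences. The translates of $J_1g$ in direction 1 are martingale differences along each residue class modulo $2r$. This proves the bound for sums of these translates along a line. The operator $J_2$ commutes with translations in direction 1 and has norm at most 2 on $L^8$, so the line bound holds for $f$ too. Finally, the line sums of $f$ are martingale differences in $z_2$ along each residue class modulo $2r$. A second application proves (7).

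Apply the same argument once more, in $L^2$, with $J_3=E(\cdot\mid\mathcal F_r)-E(\cdot\mid\mathcal F_{-r})$. It gives $\|\sum_{z\in\mathbb Z^3}c(z)U^zJ_3f\|_2\le C\|c\|_{\ell^2}$. Thus the dense set of functions $J_3J_2J_1g$ has bounded spectral densities, which proves the first assertion.

For vectors with components of the form $J_2J_1g$, (7) gives $\|\Delta_{j,s}\|_8^2\le Cw_{j,s}$. Hence $\sum_sE\Delta_{j,s}^4\to0$, which implies the first condition in (4). For the second, use Cauchy–Schwarz for nearby planes, and Davydov's inequality $|\operatorname{Cov}(A,B)|\le C\alpha^{1/2}\|A\|_4\|B\|_4$ for distant ones. For every $K>2R$,
$$
\operatorname{Var}\Sigma_j\le CK\sup_sw_{j,s}+C\alpha(K-2R)^{1/2}.
$$
Let $j\to\infty$ and then $K\to\infty$. ∎

## 3. Non-invariant laws

**Proposition 4.** *Under* (H3), *$\sigma$ has a bounded density. Moreover, $\langle\xi^0,\psi_j\rangle$ is asymptotically normal whenever $\psi_j$ is bounded in $L^2$ and*
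$$
\sup_s\int_{\mathbb R^2}|\psi_j(x',s)|^2dx'\to0. \tag{8}
$$

*Proof.* **Step 1: the covariance has compact support.** The idea is Bradley's [12]. Fix $r$ with $\varphi(r)<1$. Let $g,h\in C_c^\infty$ be supported in $\{x_i<s\}$ and $\{x_i>s+r\}$ respectively. Let $e$ be a coordinate vector in a direction other than $i$. Put
$$A_l=\langle\xi^0,g(\cdot-le)\rangle,\qquad B_l=\langle\xi^0,h(\cdot-le)\rangle,\qquad c=EA_lB_l.$$

The sequence $A_lB_l$ is uniformly integrable and strongly mixing. Truncation and Chebyshev's inequality give $K^{-1}\sum_{l=1}^KA_lB_l\to c$ in probability. Under the product of the laws of $(A_l)$ and $(B_l)$, the same average has second moment
$$K^{-2}\sum_{l,l'}E(A_lA_{l'})\,E(B_lB_{l'})\to0.$$
If $c\ne0$, the joint law and the product law therefore have total variation distance 1. But this distance is at most $\varphi(r)$, by the standard inequality $\beta\le\varphi$ between mixing coefficients. So $c=0$.

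The covariance is thus bounded and compactly supported. Hence $\sigma$ has a bounded density, and
$$
E\langle\xi^0,\psi\rangle^2\le C_0\|\psi\|_{L^2}^2. \tag{9}
$$

**Step 2: the family $\{\langle\xi^0,\psi\rangle^2:\|\psi\|_{L^2}\le1\}$ is uniformly integrable.** We use a maximal inequality of the type in Peligrad [13]. Call a family of lattice boxes *good* if the assertion holds for the set of all $\psi$ supported in one of these boxes. The unit cubes are good, by (H3). We show that finite stacks, in a fixed coordinate direction, of unit-thickness boxes from a good family again form a good family. Three applications and (9) then finish the step.

Write $\langle\xi^0,\psi\rangle=S=\sum_l\zeta_l$, with one term for each layer of the stack. Let $S_k$ be the partial sums, equal to $S$ for large $k$. Put $S^*=\max|S_k|$ and $\zeta^*=\max|\zeta_l|$. We have $\zeta_l^2=w_l\gamma_l$, where $\sum w_l\le1$ and the $\gamma_l$ belong to a fixed uniformly integrable family. Hence
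$$E[(\zeta^*)^2;\zeta^*>b]\le\sup_lE[\gamma_l;\gamma_l>b^2],$$
so the variables $(\zeta^*)^2$ are uniformly integrable.

Choose an integer $r$ and $b>0$ such that $\eta:=\varphi(r)+9C_0/b^2\le1/2$. Put $\Gamma=(r+1)\zeta^*$. For $\lambda\ge b$, let $\Omega_k$ be the event that $k$ is the first index with $|S_k|>\lambda$. Mixing and (9) give
$$P\big(\Omega_k\cap\{|S-S_{k+r}|>\lambda/3\}\big)\le\eta P(\Omega_k).$$
On $\Omega_k$, if $|S-S_{k+r}|\le\lambda/3$ and $\Gamma\le\lambda/3$, then $\lambda/3<|S|<2\lambda$. Therefore
$$
\begin{aligned}
P(S^*>\lambda)&\le P(|S|>\lambda/3)+P(\Gamma>\lambda/3)+\eta P(S^*>\lambda),\\
P(|S|>2\lambda)&\le P(\Gamma>\lambda/3)+\eta P(S^*>\lambda).
\end{aligned}
$$
Eliminate $S^*$ and integrate:
$$
\int_b^\infty\lambda P(|S|>2\lambda)\,d\lambda\le9C_0\eta+2\int_b^\infty\lambda P(\Gamma>\lambda/3)\,d\lambda .
$$
The right side is uniformly small if first $r$ and then $b$ is chosen large. This proves uniform integrability.

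**Step 3: blocking.** Fix $K$. Cut $\mathbb R^3$ by planes $x_3=\text{const}$ into $K$ parts carrying equal portions of $\|\psi_j\|_{L^2}^2$. By (8), we can remove layers of width $r_j\to\infty$ around the cuts while losing only $o(1)$ in $L^2$. By (9),
$$\langle\xi^0,\psi_j\rangle=\sum_{l=1}^KB_{j,l}+o_{L^2}(1),$$
where $B_{j,l}$ is the contribution of the $l$-th remaining part.

For large $j$ the $B_{j,l}$ are uncorrelated, by Step 1. Their joint characteristic function factorizes up to an error $O(K\varphi(r_j))$. By Step 2, the variables $KB_{j,l}^2$ are uniformly integrable in $j$, $l$ and $K$. Taylor's formula then gives
$$
\big|Ee^{iB_{j,l}}-e^{-EB_{j,l}^2/2}\big|\le E\min(B_{j,l}^2,|B_{j,l}|^3)+(EB_{j,l}^2)^2\le\varepsilon_K/K,
$$
with $\varepsilon_K\to0$. Let $j\to\infty$ and then $K\to\infty$. ∎

## 4. The free field

From now on the data are admissible.

The measure $\sigma$ is absolutely continuous. Under (H3), this is part of Proposition 4. Under (H1) or (H2), the image of $\hat\psi^*\sigma\hat\psi$ on $\mathbb T^3$ is the average, over $y\in[0,1]^3$, of the spectral measures of $\langle\xi^0,\psi(\cdot-y)\rangle$. These are absolutely continuous by Proposition 3. Taking $\psi$ to be a Gaussian times a basis vector proves the claim.

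Let $\chi$ be real and even, with $\chi$ or $1-\chi$ in $C_c^\infty$. The field $\chi(-i\nabla)W(t)\xi^0$ has a $\mathbb Z^3$-periodic covariance. Its mean energy in a unit cube can therefore be computed from $\sigma$ and the Fourier multiplier of $W(t)$. This gives
$$
\sup_{t,z}E\|\chi(-i\nabla)W(t)\xi^0\|^2_{H^1\times L^2(z+[0,1]^3)}\le C\int\chi^2d\tau. \tag{10}
$$

**Proposition 5.** *Let $\psi,\psi'$ be real Schwartz functions, and let $t_j\to\infty$ and $t_j'-t_j\to\infty$. Then*
$$S_j=\langle W(t_j)\xi^0,\psi\rangle+\langle W(t_j')\xi^0,\psi'\rangle$$
*is asymptotically normal, and $ES_j^2\to Q(\psi)+Q(\psi')$.*

*Proof.* We can approximate $1$ in $L^2(\tau)$ by even cutoffs $\chi\in C_c^\infty(\mathbb R^3\setminus\{0\})$. By (3), and by (10) summed over cubes, we may assume that $\hat\psi,\hat\psi'\in C_c^\infty(\mathbb R^3\setminus\{0\})$.

Put $\psi_j=W'(t_j)\psi+W'(t_j')\psi'$. By (2), each component of $\hat\psi_j$ is a finite sum of terms $e^{iT_j\omega_n(k)}b(k)$. Here $b\in C_c^\infty(\mathbb R^3\setminus\{0\})$ is fixed, and $(T_j)$ is one of the four sequences $(\pm t_j)$, $(\pm t_j')$.

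**Step 1: (8) holds.** Write $k=(k',k_3)$. For $k'\ne0$ we have $\partial_3^2\omega_n=(m_n^2+|k'|^2)/\omega_n^3>0$. Van der Corput's lemma gives
$$\sup_s\Big|\int e^{i(T_j\omega_n(k)-sk_3)}b(k)\,dk_3\Big|\to0.$$
Plancherel's theorem in $x'$ and dominated convergence in $k'$ give (8).

**Step 2: oscillation.** We claim that for all $y\in\mathbb R^3$ and $\eta\in\mathbb R^3\setminus\{0\}$,
$$
\int\psi_j(x)\otimes\psi_j(x+y)\,e^{i\eta\cdot x}dx\to0. \tag{11}
$$
The entries are finite sums of integrals $\int e^{i(T_j\omega_n(k)+T_j'\omega_{n'}(\eta-k))}b(k)\,dk$ with $b\in L^1$. Pass to a subsequence along which $(T_j,T_j')/|(T_j,T_j')|\to(c,c')$. The limiting phase
$$\Theta(k)=c\,\omega_n(k)+c'\omega_{n'}(\eta-k)$$
is analytic on the connected set $\mathbb R^3\setminus\{0,\eta\}$. It is not constant, because for unit vectors $e$,
$$\Theta(re)=(c+c')r-c'\,e\cdot\eta+o(1)\qquad(r\to\infty).$$
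So $\nabla\Theta\ne0$ on an open set of full measure. Approximate $b$ in $L^1$ by a smooth function with compact support in that set. The normalized phases converge in $C^2$ on this support, so one integration by parts proves (11).

**Step 3: normality.** Under (H3), apply Proposition 4.

Under (H1) or (H2), we sample $\psi_j$. Choose a real Schwartz function $\vartheta$ such that $\hat\vartheta$ has compact support and equals 1 on the supports of all the $\hat\psi_j$. Choose an integer $\kappa$ with $\operatorname{supp}\hat\vartheta\subset(-\pi\kappa,\pi\kappa)^3$. Poisson summation gives
$$\psi_j(x)=\kappa^{-3}\sum_{y\in\kappa^{-1}\mathbb Z^3}\psi_j(y)\vartheta(x-y).$$
Thus $S_j=\sum_za_j(z)\cdot U^zf$, where
$$
a_j(z)=\big(\psi_j(z+y)\big)_y,\qquad f=\Big(\kappa^{-3}\int\xi^0(x)\vartheta(x-y)\,dx\Big)_y,
$$
and $y$ runs over $\kappa^{-1}\mathbb Z^3\cap[0,1)^3$.

The $\hat\psi_j$ are uniformly bounded and have a common compact support. So Poisson summation gives (d1). It also writes each sum in (d3) as a finite combination of integrals (11) with $\eta\in\theta+2\pi\mathbb Z^3$, which proves (d3). Finally, $\psi_j=\psi_j*\vartheta$ implies $|\psi_j|^2\le C|\psi_j|^2*|\vartheta|$, so (8) gives (d2). Proposition 3 now applies.

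**Step 4: the variance.** We first show that
$$
ES_j^2=\int\hat\psi_j^*\,d\sigma\,\hat\psi_j+o(1). \tag{12}
$$
Under (H3) this holds with no error.

Otherwise, $ES_j^2=\int_{\mathbb T^3}\hat a_j^*\,\mathsf f\,\hat a_j\,d\theta$, where $\mathsf f\in L^1$ is the matrix spectral density of $f$. The same formula, with the same $\mathsf f$, applies to every translate $\psi_j(\cdot-y_0)$. By (d1), we may replace $\mathsf f$ by a trigonometric polynomial with a uniformly small error. The integral then becomes a finite combination of entries of sums
$$\sum_z\psi_j(z+y-y_0)\otimes\psi_j(z+y'-y_0).$$
By Poisson summation and (11), such a sum equals $\int\psi_j(x+y)\otimes\psi_j(x+y')\,dx+o(1)$, and this integral does not depend on $y_0$. So translating $\psi_j$ changes the variance by $o(1)$. Averaging over $y_0\in[0,1]^3$, with bounded convergence, gives (12).

Now expand (12) by (2). The amplitudes are integrable, and the phases are $T_j\omega_n(k)-T_j'\omega_{n'}(k)$. If $m_n\ne m_{n'}$, no nontrivial linear combination of $\omega_n$ and $\omega_{n'}$ is constant, so the term tends to zero as in Step 2. If $m_n=m_{n'}$ and the two sequences differ, then $|T_j-T_j'|\to\infty$ and the term again tends to zero. The remaining terms add up to $Q(\psi)+Q(\psi')$. ∎

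## 5. The coupled dynamics

We first record a decay estimate. If $b$ is Schwartz and $b(0)=0$, its spherical mean has the form $r^2c(r^2)$, with $c$ smooth and rapidly decreasing. For $j\in\{-1,0\}$,
$$
\int e^{\pm it\omega_n}\omega_n^jb\,dk=4\pi\int_{m_n}^\infty e^{\pm it\nu}\nu^{j+1}(\nu^2-m_n^2)^{3/2}c(\nu^2-m_n^2)\,d\nu=O(t^{-5/2}),
$$
by the standard endpoint estimate for Fourier integrals. The bound is uniform on bounded sets of Schwartz functions. Consequently:

**(Dec)** $W(t)(0,\partial_i\rho)$ is $O((1+t)^{-5/2})$ in every $C^l(B_R)$, and also when paired with a Schwartz function.

Eliminating the field shows that (1) is equivalent to
$$
\ddot q+\omega_0^2q-G*q=F,\qquad \xi(t)=W(t)\xi^0-\int_0^tW(s)\big(0,\,q(t-s)\cdot\nabla\rho\big)\,ds.
$$
Here $*$ is convolution on $[0,t]$, and
$$
F_i(t)=-\langle W(t)\xi^0,(\partial_i\rho,0)\rangle,\qquad G_{ij}(t)=\langle W(t)(0,\partial_j\rho),(\partial_i\rho,0)\rangle .
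$$
The Volterra equation has the unique solution $q=\dot Nq^0+Np^0+N*F$. In particular, (1) defines a continuous flow on $\mathcal E$.

Write a tilde for the Laplace transform, and put $D(\lambda)=(\lambda^2+\omega_0^2)I-\tilde G(\lambda)$. By (Dec), $\tilde G$ and $\tilde G'$ are bounded and continuous on $\operatorname{Re}\lambda\ge0$. Let $M$ be the $3\times3$ particle block of the spectral measure of $L$. Then
$$
\tilde N(\lambda)=D(\lambda)^{-1}=\int\frac{dM(s)}{s+\lambda^2}\qquad(\operatorname{Re}\lambda>0).
$$

**Lemma 6.**

**(i)** *For $\nu\ge0$, $\nu^2$ is an eigenvalue of $L$ if and only if $\det D(i\nu)=0$. Zero is not an eigenvalue.*

*Suppose now that no $m_n^2$ is an eigenvalue.*

**(ii)** *The eigenvectors span a finite-dimensional space and have Schwartz field components.*

**(iii)** *$N=N_b+N_c$, where $N_b$ is a trigonometric polynomial with frequencies $\pm\nu_l$, and $N_c,\dot N_c\in L^1(0,\infty)$.*

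**(iv)** *Let $\ddot w=-Lw$, where $w(0)$ and $\dot w(0)$ have Schwartz field components and are orthogonal to all eigenvectors. Then the particle component $v$ of $w$ lies in $L^1(0,\infty)$, and $v(t),\dot v(t)\to0$.*

Since $\det D(im_n)$ is a monic cubic polynomial in $\omega_0^2$, part (i) justifies the count of exceptional values in §1.4.

*Proof.* (i) The Laplacian has no eigenvalues, so every eigenvector has a nonzero particle component. Thus the eigenvalues are exactly the atoms of $M$, and each has multiplicity at most 3. By (A), $D(0)=\omega_0^2I-K_0$ is invertible, so $0$ is not an atom.

For real $\nu\ne0$, the spectral theorem gives the strong limit
$$
\varepsilon\big(L+(\varepsilon+i\nu)^2\big)^{-1}\to(2i\nu)^{-1}\mathbf 1_{\{\nu^2\}}(L)\qquad(\varepsilon\downarrow0). \tag{$*$}
$$
If $D(i\nu)$ is invertible, this forces $M(\{\nu^2\})=0$. If $D(i\nu)a=0$ with $a\ne0$, then $D(i\nu+\varepsilon)a=O(\varepsilon)$. So $\|D(i\nu+\varepsilon)^{-1}\|\ge c/\varepsilon$, and $M(\{\nu^2\})\ne0$.

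(ii) The resolvent $(-\Delta+m_n^2+\lambda^2)^{-1}$ has kernel $e^{-\sqrt{m_n^2+\lambda^2}\,|x-y|}/(4\pi|x-y|)$, and $\rho$ has compact support. So $D$ continues analytically across the imaginary axis away from the points $\pm im_n$. The zeros of $\det D$ on that axis form a compact set avoiding these points. They are therefore isolated and finite in number.

If $u$ is the field component of an eigenvector, then $(|k|^2+m_n^2-\nu^2)\hat u_n$ is Schwartz. Since $\nu\ne m_n$, the first factor either has no zeros or vanishes simply on a sphere. In the second case, $\hat u_n\in L^2$ forces the product to vanish on that sphere. In both cases $\hat u_n$ is Schwartz.

(iii) Let $N_b(t)=\sum_{\nu>0}M(\{\nu^2\})\,\nu^{-1}\sin\nu t$. By $(*)$, the poles of $D^{-1}$ on the imaginary axis are simple and have the same residues as those of $\tilde N_b$. Hence $\tilde N_c$ is $C^1$ on $\operatorname{Re}\lambda\ge0$, with $\tilde N_c=O(|\lambda|^{-2})$ and $\tilde N_c'=O(|\lambda|^{-3})$ at infinity.

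Apply Plancherel's theorem on the line $\operatorname{Re}\lambda=\varepsilon$ to $\tilde N_c$, $\lambda\tilde N_c$ and their derivatives, and let $\varepsilon\downarrow0$. This shows that $(1+t)N_c$ and $(1+t)\dot N_c$ lie in $L^2$. So $N_c$ and $\dot N_c$ lie in $L^1$.

(iv) We have $v=\dot Nv(0)+N\dot v(0)+N*h$, where the free force $h$ is $O((1+t)^{-5/2})$ by (Dec) and transposition. Moreover,
$$(N_b*h)(t)=\int_0^\infty N_b(t-s)h(s)\,ds+O((1+t)^{-3/2}).$$
So $v$ is the sum of an integrable function and a trigonometric polynomial with frequencies $\pm\nu_l$. The coefficients of that polynomial are $\lim_{\varepsilon\downarrow0}\varepsilon\tilde v(\varepsilon\pm i\nu_l)$. They vanish by $(*)$, because $\tilde w(\lambda)=(L+\lambda^2)^{-1}(\lambda w(0)+\dot w(0))$. Thus $v\in L^1$.

The data lie in the domain of $L$, so $\dot v$ and $\ddot v$ are bounded. Hence $v\to0$, and then $\dot v\to0$. ∎

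## 6. Proof of Theorem 1

**Linear observables.** Let $Z=(Z^0,Z^1)$, with $Z^i\in\mathcal S(\mathbb R^3;\mathbb R^d)\times\mathbb R^3$, and put $\langle Y,Z\rangle=\langle X,Z^0\rangle+\langle\dot X,Z^1\rangle$. Let $P_c$ be the projection onto the orthogonal complement of the eigenvectors. Let $w$ solve
$$\ddot w=-Lw,\qquad w(0)=P_cZ^1,\qquad\dot w(0)=P_cZ^0.$$
Let $v$ be the particle component of $w$, and let $\psi$ be the pair of field components of $(P_cZ^0,P_cZ^1)$. Define
$$
\psi_Z^T=\psi-\int_0^TW'(-s)\big(v(s)\cdot\nabla\rho,\,0\big)\,ds.
$$
These are Schwartz functions. Since $v\in L^1$, their Fourier transforms converge uniformly as $T\to\infty$, to a bounded function $\hat\psi_Z$. The covariance of $\mu_\infty$ will be
$$
\int\langle Y,Z\rangle^2\,d\mu_\infty=Q(\psi_Z). \tag{13}
$$

Self-adjointness of $L$ gives $\langle Y_c(t),Z\rangle=\langle X(0),\dot w(t)\rangle+\langle\dot X(0),w(t)\rangle$. Inserting Duhamel's formula for the field component of $w$, we get
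$$
\langle Y_c(t),Z\rangle=\langle W(t)\xi^0,\psi\rangle+\int_0^tv(s)\cdot F(t-s)\,ds+q^0\cdot\dot v(t)+p^0\cdot v(t). \tag{14}
$$
This holds first for compactly supported data. By cutting off, it extends to data whose local norms grow at most polynomially, and hence it holds almost surely.

By (10), $\sup_t\|F(t)\|_2<\infty$. So for $t\ge T$,
$$
\big\|\langle Y_c(t),Z\rangle-\langle W(t)\xi^0,\psi_Z^T\rangle\big\|_2\le C\Big(\int_T^\infty|v|\,ds+|v(t)|+|\dot v(t)|\Big).
$$
Apply Proposition 5 and Lemma 6(iv), and then let $T\to\infty$. As $t\to\infty$ and $t'-t\to\infty$, we obtain
$$
\langle Y_c(t),Z\rangle+\langle Y_c(t'),Z'\rangle\Rightarrow\mathcal N\big(0,\,Q(\psi_Z)+Q(\psi_{Z'})\big), \tag{15}
$$
with convergence of second moments.

**Tightness in $\mathcal E$.** By (14) and the formula for $Y_b$, the variables $q(t)$ and $p(t)$ are bounded in $L^2(P)$. Fix $R$ and an even $\chi\in C_c^\infty$. The following fields are bounded in $L^2\big(P;H^2(B_R)\times H^1(B_R)\big)$, uniformly in $t\ge0$:

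* $\xi(t)-W(t)\xi^0$, by Duhamel's formula and (Dec);
* the field component of $Y_b(t)$;
* $\chi(-i\nabla)W(t)\xi^0$, by (10), since it is the convolution of $W(t)\xi^0$ with a Schwartz function.

The remaining part of the field of $Y_c(t)$ is $(1-\chi)(-i\nabla)W(t)\xi^0$. By (10), a suitable choice of $\chi$ makes it uniformly small in $L^2(P;\mathcal E_R)$.

The functionals $\langle\cdot,Z\rangle$ with field components in $C_c^\infty(B_R)$ separate the points of $\mathcal E_R$. So its dual has an orthonormal basis $\langle\cdot,Z_l\rangle$ of this form. The decomposition above and Rellich's theorem give
$$
\lim_{K\to\infty}\ \sup_{t\ge0}\ \sum_{l>K}E\langle Y_c(t),Z_l\rangle^2=0. \tag{16}
$$
Hence the laws of $Y_c(t)$ are tight in every $\mathcal E_R$, and therefore in $\mathcal E$.

**Part (a).** Tightness and (15) give weak convergence to a centred Gaussian measure $\mu_\infty$ satisfying (13). This measure is invariant, because $Y_c$ solves (1) and the flow is continuous. By (15) and (16),
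$$E\|Y_c(t)\|_R^2\to\int\|Y\|_R^2\,d\mu_\infty.$$
So $\|Y_c(t)\|_R^2$ is uniformly integrable along every sequence $t\to\infty$, and (a) follows.

**Part (c).** The first assertion follows from tightness and (15). For bounded continuous $\Phi$, put $g_t=\Phi(Y_c(t))-\int\Phi\,d\mu_\infty$. Then $Eg_tg_{t'}\to0$ as $t\to\infty$ and $t'-t\to\infty$. Expanding the square of the time average proves the second assertion.

**Part (b).** If $g_{t_j}\to g$ weakly in $L^2(P)$ with $t_j\to\infty$, then
$$\|g\|_2^2=\lim_j\lim_lEg_{t_j}g_{t_l}=0.$$
So $g_t\to0$ weakly (this is Rényi's criterion for mixing convergence). It follows that $(Y_b(0),Y_c(t))$ converges in law to $(Y_b(0),Y_\infty)$, with independent components.

Every sequence $t\to\infty$ has a subsequence along which all the phases $e^{i\nu_lt}$ converge. Along it, $Y_b(t)$ converges almost surely to a continuous linear function of $Y_b(0)$. So $Y(t)$ and $Y_b(t)+Y_\infty$ have the same limit law along this subsequence. This proves (b).

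**Part (d).** If there are no eigenvalues, apply (a).

Conversely, let $\nu^2>0$ be an eigenvalue, and choose $a\in\mathbb R^3$ with $a\cdot M(\{\nu^2\})a>0$. Take $\xi^0=0$, $p^0=0$ and $q^0=\pm a$ with equal probabilities. These data are admissible, and $a\cdot q(t)=\pm h(t)$, where
$$h(t)=\int\cos(t\sqrt s)\,a\cdot dM(s)\,a.$$
If $\mu_t$ converged, then $|h|$ would converge, and so would $h$, by continuity. The time average of $h(t)\cos\nu t$ would then tend to zero. But it tends to $\frac12a\cdot M(\{\nu^2\})a>0$. ∎

## 7. Proof of Theorem 2

Let $\ell=\operatorname{Lip}(\nabla V)$. Let $Y$ be the linear solution and $Y^V$ the nonlinear solution with the same data. Let $B(s)a$ be the linear solution with $p^0=a$ and all other data zero. By Lemma 6(iii) and (Dec), the norm $\beta_R(s)$ of $B(s):\mathbb R^3\to\mathcal E_R$ is integrable on $(0,\infty)$. Duhamel's formula reads
$$
Y^V(t)=Y(t)-\int_0^tB(s)\,\nabla V\big(q^V(t-s)\big)\,ds. \tag{17}
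$$
Its position component is a Volterra equation with kernel $N$ and a Lipschitz nonlinearity. Picard iteration and Gronwall's inequality therefore give a continuous flow $\mathcal U(t)$ on $\mathcal E$. Since $\ell\|N\|_{L^1}<1$, we also get $\sup_t\|q^V(t)\|_2<\infty$.

We compare $Y^V(t_0+T)$ with $\mathcal U(T)Y(t_0)$, the solution for which the nonlinearity is switched on at time $t_0$. Let $\delta(T)$ be the supremum, over $t_0\ge0$, of the $L^2(P)$ distance between their particle positions. The function $\delta$ is bounded, by the same contraction estimate. Subtracting the two Duhamel formulas gives
$$
\delta(T)\le C\int_T^\infty|N(s)|\,ds+\ell\int_0^T|N(s)|\,\delta(T-s)\,ds.
$$
Hence $\limsup\delta\le\ell\|N\|_{L^1}\limsup\delta$, so $\delta(T)\to0$. Using (17) again,
$$
\sup_{t_0\ge0}E\|Y^V(t_0+T)-\mathcal U(T)Y(t_0)\|_R\le C\int_T^\infty\beta_R(s)\,ds+\ell\int_0^T\beta_R(s)\,\delta(T-s)\,ds\to0 .
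$$

For fixed $T$, Theorem 1 shows that the law of $\mathcal U(T)Y(t_0)$ tends to $\mathcal U(T)_*\mu_\infty$ as $t_0\to\infty$. So the laws of $Y^V(t)$ are Cauchy in the Prokhorov metric. Their limit is $\lim_{T\to\infty}\mathcal U(T)_*\mu_\infty$, which depends on the data only through $Q$. It is invariant because $\mathcal U(t)$ is continuous. ∎

## 8. Examples

In all three examples $d=1$ and $q^0=p^0=0$.

**Example 1: long-range dependence.** Let $\mathcal P$ be a Poisson process of unit intensity in $\mathbb R^3$. Put
$$u^0=g*(\mathcal P-dx),\qquad\pi^0=0,\qquad g(x)=(1+|x|^2)^{-\gamma/2},\qquad \tfrac32<\gamma<\tfrac52.$$
This field is a factor of an i.i.d. field, so it satisfies (H1) and is admissible. Its covariance $c(x)$ is of order $|x|^{3-2\gamma}$, so it can decay like an arbitrarily small power. All the mixing hypotheses of [1, 2] imply $\int|c(x)|\,|x|^{-1}dx<\infty$, which fails here.

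Condition (H1) also covers $u^0=\sum_zs_z\,g(\cdot-z)$ with $g\in C_c^\infty$, where $(s_z)$ is any centred, translation-invariant, extremal Gibbs spin field. This includes the critical Ising model.

**Example 2: uniform integrability cannot be omitted.** Take a coupling that satisfies the hypotheses of [1]. Let $\{y_i\}$ be a Poisson process of intensity $\lambda(y)>0$, with independent fair signs $\epsilon_i$. For $0\ne g\in C_c^\infty$, put
$$u^0(x)=\sum_i\epsilon_i\,\lambda(y_i)^{-1/2}g(x-y_i),\qquad\pi^0=0.$$
The covariance is translation invariant and does not depend on $\lambda$. The field has finite range of dependence. So the hypotheses S0–S3 of [1] hold.

For $\lambda\equiv1$, Theorem 1 applies. By (13), the limiting second moment of $q$ is a positive multiple of $\int|D(i\omega_1(k))^{-1}k|^2|\hat\rho\,\hat g|^2dk>0$.

For $\lambda(y)=e^{-|y|}$, there are almost surely finitely many points, so $q(t)\to0$ almost surely by Lemma 6(iv). Thus, without uniform integrability, the covariance does not determine the limit.

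**Example 3: the entropy condition in (H1) cannot be replaced by mixing in the sense of ergodic theory.** Take $m_1=0$ and $\rho=0$, so that $Y_c$ is the free field. Let $\{(e_i,s_i)\}$ be a homogeneous Poisson process on $S^2\times\mathbb R$. Let $0\ne g\in C_c^\infty(\mathbb R)$ have integral zero, and put
$$u(x,t)=\sum_ig(e_i\cdot x-t-s_i).$$
This is a centred solution of the wave equation with moments of all orders. Its law is invariant under translations of space and time.

The spatial action is mixing, because the set of parameters $(e,s)$ that affect both a fixed ball and its translate by $x$ has measure $O(1/|x|)$. The covariances of $(u,\dot u)$ have the form $|x|^{-1}\int_{-|x|}^{|x|}c(s)\,ds$, where $c\in C_c^\infty$ and $\int c=0$. They therefore have compact support, and $\tau$ is finite.

However, the law of $u(0,t)$ does not depend on $t$, has positive variance, and has an atom at $0$. So it does not converge to a Gaussian law.
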